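\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{sbc}{Strong bellows conjecture}
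\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The strong bellows conjecture]{The strong bellows conjecture for polyhedra with algebraic vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \textit{strong bellows conjecture} says that all positions of a flexible polyhedron are scissors congruent. It has been proved in the Euclidean spaces of dimensions $3$ and~$4$. We prove it in the Euclidean spaces of all dimensions $n\ge3$ for positions whose vertices have algebraic coordinates. For such positions we also prove it in the Lobachevsky space $\Lambda^3$, up to torsion in all $\Lambda^n$, and up to torsion and lunes in all spheres. For arbitrary positions, we show that the Dehn invariant stays constant when the volumes of the faces in it are replaced by their scissors congruence classes.
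\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\X^n$ stands for the Euclidean space $\E^n$, the Lobachevsky space $\Lambda^n$, or the sphere $\bS^n$, and $n\ge 3$. A \textit{flexible polyhedron} in $\X^n$ is a closed oriented polyhedral hypersurface, possibly self-intersecting, that can be deformed non-trivially while each face keeps its shape. The members of such a deformation will be called \textit{positions}. Precise definitions are given in Section~\ref{section_def}. The first examples were Bricard's octahedra~\cite{Bri97}, and the first embedded example is due to Connelly~\cite{Con77}. Gaifullin~\cite{Gai13} found flexible polyhedra in all three geometries and all dimensions.

The \textit{bellows conjecture} asserts that all positions enclose the same volume. It was proved in $\E^3$ by Sabitov~\cite{Sab96} (see also~\cite{CSW97}). Gaifullin proved it in all $\E^n$~\cite{Gai11,Gai12}, in the odd-dimensional spaces $\Lambda^n$~\cite{Gai15b}, and for polyhedra with sufficiently short edges in $\Lambda^n$ and $\bS^n$~\cite{Gai17}. For general spherical polyhedra it fails~\cite{Ale97,Gai15a}.

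Two polytopes are \textit{scissors congruent} if one can be cut into finitely many polytopes that can be reassembled into the other. Equivalently, they have the same class in the scissors congruence group $\CP(\X^n)$, see~\cite{Sah79,Dup01}. A self-intersecting polyhedron $P$ also has a class $[P]$, and we use it to extend the notion. Connelly~\cite{Con79} asked whether there is such an elementary reason for the constancy of the volume.

\begin{sbc}
Any two positions of a flexible polyhedron in $\E^n$ or $\Lambda^n$ are scissors congruent.
\end{sbc}

Gaifullin and Ignashchenko~\cite{GaIg18} proved that the classical Dehn invariant is constant in $\E^n$, and in the non-Euclidean cases listed above. By the theorems of Sydler~\cite{Syd65} and Jessen~\cite{Jes72}, this settles the conjecture in $\E^3$ and $\E^4$. We know of no other space in which it has been established.

We prove the conjecture in all dimensions for \textit{algebraic} positions, that is, for positions whose vertices have algebraic coordinates. A \textit{lune} in $\bS^n$ is the suspension of a polytope in a great sphere $\bS^{n-1}$.

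\begin{theorem}\label{theorem_main}
Let $P_0$ and $P_1$ be algebraic positions of a flexible polyhedron in $\X^n$, $n\ge 3$.
\begin{enumerate}
\item If\/ $\X^n$ is $\E^n$ or $\Lambda^3$, then $P_0$ and $P_1$ are scissors congruent.
\item If\/ $\X^n=\Lambda^n$, then $N[P_0]=N[P_1]$ for some positive integer $N$.
\item If\/ $\X^n=\bS^n$, then $N[P_0]-N[P_1]$ is an integral combination of lunes for some positive integer $N$.
\end{enumerate}
\end{theorem}

The lunes cannot be omitted, since the spherical volume may vary. In $\bS^3$ a combination of lunes is determined by its volume. So for the small polyhedra of~\cite{Gai17} in $\bS^3$ we get $N[P_0]=N[P_1]$. No result on volumes in $\Lambda^n$ is used in the proof, and the parity of $n$ plays no role in it.

The first assertion of the following corollary is an analogue of Sabitov's theorem that the edge lengths leave only finitely many values for the volume.

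\begin{cor}\label{cor_main}
Let\/ $\X^n$ be $\E^n$ or $\Lambda^n$.
\begin{enumerate}
\item The algebraic simplicial polyhedra with given combinatorial type and edge lengths represent only finitely many elements of $\CP(\X^n)\otimes\Q$.
\item Every pair of positions of a flexible polyhedron is a limit of pairs of positions, of the same combinatorial type, to which Theorem~\ref{theorem_main} applies.
\end{enumerate}
\end{cor}

For transcendental positions the conjecture remains open, see Remark~\ref{remark_final}. However, one step of our proof needs no arithmetic hypothesis. Put $\oP(\X^j)=\CP(\X^j)$ in the Euclidean and Lobachevsky cases, and let $\oP(\bS^j)$ be the quotient of $\CP(\bS^j)$ by the lunes. Let $\varphi_\tau$ be the dihedral angle at a face $\tau$ of codimension~$2$.

\begin{theorem}\label{theorem_Dehn}
For any flexible polyhedron in $\X^n$, $n\ge3$, the element
$$
\sum_{\dim\tau=n-2}[\tau]\otimes\varphi_\tau\ \in\ \oP(\X^{n-2})\otimes(\R/\pi\Q)
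$$
is the same in all positions.
\end{theorem}

In $\E^n$ the result of~\cite{GaIg18} is recovered by replacing $[\tau]$ with its volume.

We do not classify polytopes up to scissors congruence, but work directly with the flexion. Following Dupont~\cite{Dup01}, we regard $\CP(\X^n)$ as an equivariant homology group of the complex of flags of planes. A flexion along an algebraic curve gives a class in a similar complex over the coordinate ring of the curve. The moving parts of the stabilizers of flags are the isometry group and the orthogonal groups $O(m)$. The commutative group $SO(2)$ is responsible for the dihedral angles. We eliminate it by a lattice argument at the points at infinity of the curve, which also gives Theorem~\ref{theorem_Dehn}. For $m\ge3$, a theorem of Borel and Yang~\cite{BY94} represents all cohomology classes over a number field by smooth cocycles, and we show that these are constant along the curve.

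Several of these ideas have precedents. The relation between Dehn invariants and the homology of stabilizers was studied by Dupont and Sah~\cite{DuSa82}, and by Campbell and Zakharevich~\cite{CZ}. Goncharov~\cite{Gon99} related algebraic polytopes to the $K$-theory of number fields. In $\Lambda^3$, Theorem~\ref{theorem_main} could also be extracted from~\cite{GaIg18}, \cite{DuSa82}, and Borel's theorem on regulators. The cycles in Section~\ref{section_lattice} generalize the zero-sum cycles of edges in $\E^3$ found by Connelly~\cite{Con78} for suspensions and by Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS22} in general. Trees at the ideal points of a curve go back to Culler and Shalen~\cite{CuSh83}. Section~\ref{section_rigid} is a relative version of the rigidity of secondary characteristic classes~\cite{ChSi85}.

The paper is organized as follows. Section~\ref{section_def} contains the definitions and a precise form of the main theorem (Theorem~\ref{theorem_main2}). In Section~\ref{section_curve} we assign a homology class to a polyhedron over a curve. Section~\ref{section_lattice} treats the dihedral angles and proves Theorem~\ref{theorem_Dehn}. In Section~\ref{section_rigid} we prove the rigidity statement over number fields. Section~\ref{section_proof} completes the proof.

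\section{Polyhedra and their scissors congruence classes}\label{section_def}

\subsection{Vector models}
Let $\be_0,\ldots,\be_n$ be the standard basis of $\R^{n+1}$. Put
$$
\langle\bx,\by\rangle=\kappa x_0y_0+x_1y_1+\cdots+x_ny_n,
$$
where $\kappa=1$ for $\bS^n$ and $\kappa=-1$ for $\Lambda^n$. Then $\X^n$ is the quadric $\langle\bx,\bx\rangle=\kappa$, with the condition $x_0>0$ for $\Lambda^n$. We realize $\E^n$ as the hyperplane $x_0=1$, and use the form only on the subspace $x_0=0$. In all cases the isometry group $G$ is a group of matrices, and its orientation character is $\det$.

A \textit{$j$-plane} is a $(j+1)$-dimensional linear subspace that meets $\X^n$. The standard $j$-plane is spanned by $\be_0,\ldots,\be_j$. It cuts out $\X^j$, and its stabilizer is $G^j\times O(n-j)$, where $G^j$ is the isometry group of $\X^j$. A simplex is \textit{non-degenerate} if its vertices are linearly independent. For an oriented non-degenerate $j$-simplex $\Delta$ in $\X^j$, let $\sgn\Delta$ be the sign of the determinant of its vertices.

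\subsection{Simplicial polyhedra}
Let $\xi=\sum c_\sigma\sigma$ be an integral simplicial $(n-1)$-cycle whose support $K$ is connected. The main example is the fundamental cycle of an oriented pseudo-manifold.

\begin{defin}
A \textit{polyhedron} $P$ of combinatorial type $\xi$ assigns a point $\ba_u\in\X^n$ to each vertex $u$ of $K$ so that all simplices $P(\sigma)$, $\sigma\in K$, are non-degenerate. A \textit{flexion} is a continuous path of polyhedra along which all edge lengths are constant.
\end{defin}

As usual, it is no restriction to consider only non-degenerate simplicial faces, see~\cite[Sect.~2.1]{GaIg18}. Choose a point $o$ outside the hyperplanes of the faces, and put
$$
[P]=\sum c_\sigma\sgn(o*P(\sigma))\,[o*P(\sigma)],
$$
where $o*P(\sigma)$ is the cone with apex $o$. This is the sum of the regions enclosed by $P$, taken with their winding numbers. It does not depend on $o$, except that in the sphere it is defined modulo the lune $[\bS^n]$.

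\subsection{Flags}\label{subsection_flags}
From now on $k$ is either $\R$ or the field of real algebraic numbers. Let $A_r(k)$ be the $\Q$-vector space with the basis of all flags $U_1\subsetneq\cdots\subsetneq U_r$ of planes defined over $k$, of dimensions from $0$ to $n-1$. In particular, $A_0(k)=\Q$. The alternating sum of the omissions of one member makes $A(k)$ a chain complex. An element $g\in G(k)$ acts on it by moving the flags \textit{and multiplying by $\det g$}.

For linearly independent points $\ba_1,\ldots,\ba_r$, where $r\le n$, put
$$
\fl[\ba_1,\ldots,\ba_r]=\sum_{\nu\in S_r}\sgn\nu\cdot\bigl(U_1^\nu\subset\cdots\subset U_r^\nu\bigr),
$$
where $U_j^\nu$ is the span of $\ba_{\nu(1)},\ldots,\ba_{\nu(j)}$. This is barycentric subdivision, so $\partial\fl=\pm\fl\partial$, with a sign depending only on $r$. Let $\CP^n_k$ be the space of $G(k)$-coinvariants of the $n$-cycles of $A(k)$. Define $\CP^j_k$ in the same way for $\X^j$, $j\ge1$. For a non-degenerate $j$-simplex $\Delta$ in $\X^j$ with vertices over $k$, denote by $\{\Delta\}\in\CP_k^j$ the class of $\sgn\Delta\cdot\fl(\partial\Delta)$. It depends only on the edge lengths of $\Delta$. By definition,
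\begin{equation}\label{eq_cycle}
\sum m_q\sgn\Delta_q\cdot\{\Delta_q\}=0\qquad\text{whenever}\qquad\partial\Bigl(\sum m_q\Delta_q\Bigr)=0.
\end{equation}

\begin{theorem}[{see \cite[Ch.~2, 3, 7]{Dup01}}]\label{theorem_Dupont}
For $\X^j$ and $k=\R$, the complex of flags has homology only in degree $j$, and $[\Delta]\mapsto\{\Delta\}$ is an isomorphism $\oP(\X^j)\otimes\Q\to\CP^j_\R$.
\end{theorem}

We write $H_*(\Gamma;B)$ for the hyperhomology of a discrete group $\Gamma$ with coefficients in a complex $B$. Thus $H_n(G;A(\R))=\oP(\X^n)\otimes\Q$, and $[P]$ is represented by the cycle $\fl P(\xi)$.

\subsection{Configuration spaces}
Let $\Sigma$ be the space of all polyhedra of type $\xi$ with given edge lengths. It is described by the equations of $\X^n$ and by equations that fix $\langle\ba_u,\ba_v\rangle$, or $|\ba_u-\ba_v|^2$ in the Euclidean case, for all edges $uv$. For $\Lambda^n$ one adds the inequalities $x_0>0$.

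\begin{theorem}\label{theorem_main2}
Algebraic polyhedra in the same connected component of\/ $\Sigma$ have the same class in $\oP(\X^n)\otimes\Q$.
\end{theorem}

This implies Theorem~\ref{theorem_main}, because $\CP(\E^n)$ and $\CP(\Lambda^3)$ are torsion-free, see~\cite[Ch.~4 and 8]{Dup01}.

\begin{lem}\label{lem_curve}
Any two $k$-points in a connected component of\/ $\Sigma$ are joined by a finite sequence of $k$-points of\/ $\Sigma$ in which any two consecutive members $P_0$, $P_1$ are related as follows. There are a smooth geometrically irreducible affine curve $Y$ over $k$, points $y_0,y_1\in Y(k)$ in the same component of\/ $Y(\R)$, and vectors $\ba_u\in k[Y]^{n+1}$ satisfying the equations of\/ $\Sigma$, such that $\ba_u(y_0)$ and $\ba_u(y_1)$ are the vertices of $P_0$ and $P_1$.
\end{lem}

\begin{proof}
Since $\Sigma$ has a $k$-point, it is a semi-algebraic set over $k$. Hence the two points are joined by a semi-algebraic path defined over $k$, see~\cite[Ch.~2 and 5]{BCR98}. Cut it at finitely many $k$-points into arcs that are analytic in their interiors, and discard the constant arcs. The Zariski closure of an arc is an irreducible curve with a dense set of $k$-points, so it is geometrically irreducible. After further cutting, the interior of the arc avoids the singular points of this curve. Let $Y$ be the normalization. The interior of the arc lifts to $Y(\R)$. The normalization map is finite, so the lift extends to the endpoints, and they go to $k$-points.
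\end{proof}

\section{Polyhedra over a curve}\label{section_curve}

Fix $Y$, $y_0$, $y_1$, and $P=(\ba_u)$ as in Lemma~\ref{lem_curve}, and put $R=k[Y]$. Let $G(R)$ be the group of matrices $g$ over $R$ that satisfy the equations of $G$ and the condition $g(y_0)\in G$. This condition matters only for $\Lambda^n$, and it implies $g(y_1)\in G$. Since $R$ is a domain, $\det g=\pm1$.

\subsection{Rigid planes}
A \textit{rigid $j$-plane}, $0\le j\le n-1$, is a $k$-linear subspace of $R^{n+1}$ of the form $g\,k^{j+1}$, where $g\in G(R)$ and $k^{j+1}$ is the $k$-span of $\be_0,\ldots,\be_j$. The stabilizer of $k^{j+1}$ is $G^j(k)\times O(n-j,R)$. The rigid planes contained in $k^{j+1}$ are the ordinary planes of $\X^j$ over $k$, and $G^j(k)$ is transitive on their flags of any given type. Hence $G(R)$ is transitive on the flags of rigid planes with a given set of dimensions $I$. If $I\ne\emptyset$ and $j=\max I$, then the standard flag has stabilizer
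\begin{equation}\label{eq_stab}
G_I(R)=H_I(k)\times O(n-j,R),
\end{equation}
where $H_I(k)$ is its stabilizer in $G^j(k)$. We put $G_\emptyset(R)=G(R)$.

\begin{lem}\label{lem_frame}
For each $j$-simplex $\sigma$ of $K$ there is $g_\sigma\in G(R)$ such that the vectors $g_\sigma^{-1}\ba_u$, $u\in\sigma$, are constant and form a non-degenerate simplex in $\X^j$.
\end{lem}

\begin{proof}
It suffices to treat $j=n-1$, since a face of a constant simplex can be moved to the standard plane by $G(k)$. Take a vertex of $\sigma$ for the first column of $g_\sigma$. Apply the Gram--Schmidt process to obtain the next $n-1$ columns. Its coefficients depend only on the edge lengths, so they lie in $k$. The last column is the unit normal. It is given by the cross product and therefore has entries in $R$.
\end{proof}

We call $g_\sigma$ a \textit{frame} of $\sigma$. Define the complex $A(R)$ as in Section~\ref{subsection_flags}, using flags of rigid planes. By Lemma~\ref{lem_frame}, the $k$-span of every simplex of $P$ is a rigid plane. So $\fl P(\xi)$ is an $n$-cycle of $A(R)$, and it defines a class
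$$
\zeta(P)\in H_n(G(R);A(R)).
$$
The polyhedron $P_0$, regarded as a constant polyhedron over $R$, similarly gives $\zeta(P_0)$. Evaluation at $y_0$ and $y_1$ defines homomorphisms $s_0$ and $s_1$ to $H_n(G;A(\R))$, and
\begin{equation}\label{eq_difference}
[P_1]-[P_0]=(s_1-s_0)\bigl(\zeta(P)-\zeta(P_0)\bigr)\quad\text{in }\oP(\X^n)\otimes\Q.
\end{equation}

\subsection{Dihedral angles}
Put $d=n-2\ge1$, and identify $T(R)=SO(2,R)$ with the group of elements $x+iy\in R[i]$ such that $x^2+y^2=1$. Orient every $d$-simplex $\tau$ of $K$. Choose its frame so that $\det g_\tau=1$ and the constant simplex $\Delta_\tau=g_\tau^{-1}P(\tau)$ is positively oriented in $\X^d$.

Let $w$ run over the vertices for which $\tau\cup\{w\}$ is an $(n-1)$-simplex of $K$. Let $c_{\tau,w}$ be the coefficient in $\xi$ of the oriented simplex $[\tau,w]$. Since $\partial\xi=0$, we have $\sum_wc_{\tau,w}=0$. The first $d+1$ coordinates of $g_\tau^{-1}\ba_w$ are constant. The last two form a constant positive multiple of an element $u_{\tau,w}\in T(R)$. Put
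$$
u_\tau=\prod_wu_{\tau,w}^{\,c_{\tau,w}},\qquad D(P)=\sum_\tau\{\Delta_\tau\}\otimes u_\tau\in\CP^d_k\otimes T(R).
$$
The element $u_\tau$ does not depend on the choices made. If $K$ is a pseudo-manifold, then $u_\tau=\exp(\pm i\varphi_\tau)$, with a sign common to all $\tau$. For other cycles this is the definition of $\varphi_\tau$.

Let $A'(R)\subset A(R)$ be the subcomplex spanned by the flags all of whose members have dimension at most $n-3$.

\begin{propos}\label{propos_lift}
If $D(P)\in\CP^d_k\otimes T(k)$, then $\zeta(P)-\zeta(P_0)$ lies in the image of $H_n(G(R);A'(R))$.
\end{propos}

\begin{proof}
Let $A''\subset A=A(R)$ be the subcomplex spanned by the flags with no member of dimension $d$. Each term of $A''/A'$ is a sum of modules induced from the character $\det$ of groups $G_I(R)$ with $n-1\in I$. Such a group contains the central element $\diag(1,\ldots,1,-1)$ of determinant $-1$. Hence $H_*(G(R);A''/A')=0$. So it suffices to show that $\zeta(P)$ and $\zeta(P_0)$ have the same image in $H_n(G(R);A/A'')$.

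The rigid hyperplanes containing $k^{d+1}$ correspond to the elements of $T(R)/\{\pm1\}$. Let $J$ be the augmentation ideal of $\Q[T(R)/\{\pm1\}]$, and let $Z$ be the space of $d$-cycles of the complex of flags of $\X^d$ over $k$. The module of $n$-cycles of $A/A''$ is induced from the module $Z\otimes J$ of the group $G^d(k)\times O(2,R)$. Up to a sign depending only on $n$, the image of $\fl P(\xi)$ in it is
$$
\sum_\tau g_\tau\Bigl(\fl(\partial\Delta_\tau)\otimes\sum_wc_{\tau,w}[u_{\tau,w}]\Bigr).
$$
The hyperhomology class of an $n$-cycle depends only on its image in the coinvariants of the module of $n$-cycles. The $T(R)$-coinvariants of $J$ are $T(R)\otimes\Q$. Therefore the image of $\zeta(P)$ is determined by $D(P)$. Likewise, the image of $\zeta(P_0)$ is determined by $D(P_0)$, which is the value of $D(P)$ at $y_0$. By hypothesis these two elements are equal.
\end{proof}

\section{Dihedral angles and lattices}\label{section_lattice}

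Let $\bar k=k[i]$, and let $v$ be the order of vanishing at a point of the smooth completion of $Y$ over $\bar k$. In this section we prove the following assertion.

\begin{propos}\label{propos_residue}
We have $\sum_\tau v(u_\tau)\{\Delta_\tau\}=0$ in $\CP^d_k$.
\end{propos}

An element of $T(R)$ with no zeros and poles on the complete curve belongs to $T(k)$. So $T(R)/T(k)$ embeds in the group of divisors, and we obtain the next corollary.

\begin{cor}\label{cor_D}
The element $D(P)$ belongs to $\CP^d_k\otimes T(k)$.
\end{cor}

For $k=\R$, this corollary, Lemma~\ref{lem_curve}, and Theorem~\ref{theorem_Dupont} give Theorem~\ref{theorem_Dehn}.

\subsection{The graph of self-dual lattices}
Let $\CO\subset\bar k(Y)$ be the valuation ring of $v$, and let $\varpi$ be a uniformizer. Let $V$ be the quadratic space $\bar k(Y)^{n+1}$ in the non-Euclidean cases, and its subspace $x_0=0$ in the Euclidean case. Consider the graph $\mathcal G$ whose vertices are the self-dual $\CO$-lattices in $V$. Two lattices $L$ and $L'$ are adjacent if $L/(L\cap L')$ has length~$1$. Fix an orientation of every edge.

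For a simplex $\rho$ of $K$, let $M_\rho\subset V$ be the $\CO$-span of the vectors $\ba_u$, $u\in\rho$, or of their differences in the Euclidean case. It is self-dual in its span, because it is also generated by columns of the frame $g_\rho$. Every self-dual lattice containing $M_\rho$ is the orthogonal sum of $M_\rho$ and a self-dual lattice in $M_\rho^\bot$. There are three relevant cases.

If $\dim\sigma=n-1$, then $M_\sigma$ lies in a unique self-dual lattice $L_\sigma$.

If $\dim\tau=d$, then $M_\tau^\bot$ has the isotropic basis $\bff^\pm_\tau=g_\tau(\be_{n-1}\mp i\be_n)/\sqrt2$, with $\langle\bff_\tau^+,\bff_\tau^-\rangle=1$. The lattices
$$
L_\tau(j)=M_\tau\oplus\CO\varpi^j\bff_\tau^+\oplus\CO\varpi^{-j}\bff_\tau^-,\qquad j\in\Z,
$$
are the consecutive vertices of a line in $\mathcal G$, which we call the \textit{line of $\tau$}. The module $M_{\tau\cup\{w\}}$ is generated by $M_\tau$ and $u_{\tau,w}\bff_\tau^++u_{\tau,w}^{-1}\bff_\tau^-$. Hence
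\begin{equation}\label{eq_L}
L_{\tau\cup\{w\}}=L_\tau(v(u_{\tau,w})).
\end{equation}

If $\dim\rho=d-1$, then $M_\rho^\bot$ is a split three-dimensional quadratic space. The self-dual lattices containing $M_\rho$ therefore span a \textit{tree}. Indeed, under the isomorphism $SO_3\cong PGL_2$ this subgraph becomes the Bruhat--Tits tree of $PGL_2$, see~\cite[Ch.~II]{Ser80}. It contains the lines of all $d$-simplices $\tau\supset\rho$.

Let $\gamma_\tau$ be the finite $1$-chain on the line of $\tau$ with
$$
\partial\gamma_\tau=\sum_wc_{\tau,w}L_{\tau\cup\{w\}}.
$$
Denote by $\gamma_\tau(e)$ the coefficient of an edge $e$ in it. For $e$ on the line of $\tau$, put $\varepsilon(\tau,e)=1$ if $j$ increases along $e$, and $\varepsilon(\tau,e)=-1$ otherwise. By~\eqref{eq_L},
\begin{equation}\label{eq_length}
v(u_\tau)=\sum_e\varepsilon(\tau,e)\gamma_\tau(e).
\end{equation}

\begin{lem}\label{lem_cycle}
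For every edge $e$ of $\mathcal G$, the chain $z_e=\sum_\tau\gamma_\tau(e)\,\tau$ is a $d$-cycle of $K$.
\end{lem}

\begin{proof}
Let $\rho$ be a $(d-1)$-simplex, and let brackets denote incidence numbers. The coefficient of $\rho$ in $\partial z_e$ is the coefficient of $e$ in $\gamma=\sum_\tau[\tau:\rho]\gamma_\tau$. We have
$$
\partial\gamma=\pm\sum_\sigma c_\sigma\Bigl(\sum_\tau[\sigma:\tau][\tau:\rho]\Bigr)L_\sigma=0.
$$
Thus $\gamma$ is a $1$-cycle supported in the tree of $\rho$. Hence $\gamma=0$.
\end{proof}

\subsection{Flattening the cycles}
Let $e$ be an edge from $L$ to $L'$ that lies on the line of some $\tau$. In the $\bar k$-space $L/\varpi L$, the subspace $\ell=\varpi(L+L')/\varpi L$ is an isotropic line, and $\ell^\bot=(L\cap L')/\varpi L$. Put $W_e=\ell^\bot/\ell$. Reduction gives an isometry $M_\tau/\varpi M_\tau\to W_e$.

The space $W_e$ has a volume element that does not depend on $\tau$. Let $\Omega$ be the exterior product of the standard basis vectors of $V$. It generates the top exterior power of $L$. Choose $\psi^-\in\ell$ and $\psi^+\in L/\varpi L$ with $\langle\psi^+,\psi^-\rangle=1$. Then the equality
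$$
\Omega=-i\,\omega_e\wedge\psi^+\wedge\psi^-\pmod\varpi
$$
defines an element $\omega_e$ of the top exterior power of $W_e$, independently of the choices.

Let $\omega_\tau$ be the exterior product of those columns of $g_\tau$ that generate $M_\tau$. Since $\det g_\tau=1$, we have $\Omega=-i\,\omega_\tau\wedge\bff_\tau^+\wedge\bff_\tau^-$. Suppose that $L=L_\tau(j)$. Then $\ell$ is spanned by $\varpi^{-j}\bff^-_\tau$ if $\varepsilon(\tau,e)=1$, and by $\varpi^j\bff_\tau^+$ otherwise. Consequently,
\begin{equation}\label{eq_orient}
\omega_\tau\ \text{reduces to}\ \varepsilon(\tau,e)\,\omega_e.
\end{equation}

\begin{lem}\label{lem_flat}
For every edge $e$, we have $\sum_\tau\varepsilon(\tau,e)\gamma_\tau(e)\{\Delta_\tau\}=0$.
\end{lem}

\begin{proof}
Split the $d$-simplices occurring in $z_e$ into classes, by declaring equivalent any two that share a $(d-1)$-face. By Lemma~\ref{lem_cycle}, each class carries a cycle. It suffices to prove the equality for one such cycle $z$.

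We first map the vertices of $z$ to $W_e$. In the non-Euclidean cases the vectors $\ba_u$ lie in $L\cap L'$, and we take their images $\bar\ba_u$. In the Euclidean case their differences lie in $L\cap L'$, because $z$ is connected. We then fix a vertex $u_0$ of $z$ and let $\bar\ba_u$ be the image of $\ba_u-\ba_{u_0}$.

For a simplex $\tau$ of $z$, let $\Pi_\tau\subset W_e$ be the $k$-linear span of the points $\bar\ba_u$, $u\in\tau$, or their $k$-affine span in the Euclidean case. The frame $g_\tau$ identifies $\Pi_\tau$ isometrically with the model of $\X^d$ over $k$, and takes these points to the vertices of $\Delta_\tau$.

Suppose that $\tau$ and $\tau'$ share a $(d-1)$-face $\rho$. Each of $\Pi_\tau$ and $\Pi_{\tau'}$ is generated over $k$ by the image of $\rho$ and a normal vector to it with scalar square $1$. Such a vector in $W_e$ is unique up to sign. Hence $\Pi_\tau=\Pi_{\tau'}$. So all the points $\bar\ba_u$ lie in one space $\Pi$. In the Lobachevsky case they lie on one sheet of the hyperboloid, since the endpoints of every edge have negative scalar product.

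We have realized $z$ as a $d$-cycle in $\X^d$ over $k$, with simplices congruent to the $\Delta_\tau$. Choose the identification of $\Pi$ with the model so that $\omega_e$ is the standard volume element. By~\eqref{eq_orient}, the image of $\tau$ then has sign $\varepsilon(\tau,e)$. It remains to apply~\eqref{eq_cycle}.
\end{proof}

Summing the equality of Lemma~\ref{lem_flat} over all $e$ and using~\eqref{eq_length}, we obtain Proposition~\ref{propos_residue}.

\section{Rigidity over number fields}\label{section_rigid}

In this section $k$ is the field of real algebraic numbers. Let $C_*(\Gamma)$ be the bar complex of a matrix group $\Gamma$ with coefficients in $\Q$ twisted by $\det$. Consider the total complex
$$
C(R)=\bigoplus_{I\subseteq\{0,\ldots,n-3\}}C_{*-|I|}(G_I(R)).
$$
Its differential is the sum of the bar differentials and the maps induced by the inclusions $G_I\subset G_{I\setminus\{j\}}$, with the usual signs. By Shapiro's lemma, $C(R)$ computes $H_*(G(R);A'(R))$, compatibly with evaluation. The summand $C_*(G(R))$ is a subcomplex. Denote the quotient by $C^+(R)$.

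Suppose that $Y$, $y_0$, and $y_1$ are defined over a number field $F\subset k$, and put $R_F=F[Y]$. Taking matrices with entries in $R_F$ or in $F$, we obtain groups $G_I(R_F)$ and $G_I(F)$, complexes $C(R_F)$ and $C(F)$, and evaluation maps $s_0,s_1\colon C(R_F)\to C(F)$.

\begin{propos}\label{propos_rigid}
Every cycle $z\in C(R)$ belongs to $C(R_F)$ for a number field $F\subset k$ such that $s_1z-s_0z$ is a boundary in $C(F)$ if\/ $\X^n$ is $\Lambda^n$ or\/ $\bS^n$, and has zero class in the homology of $C^+(F)$ if\/ $\X^n=\E^n$.
\end{propos}

\subsection{Continuous cohomology}
Put $F_\infty=F\otimes_\Q\R$. We write $H^*_c$ for the continuous cohomology of a Lie group; it can be computed with smooth cochains. We use two known results.

\begin{theorem}\label{theorem_BY}
Let $\mathbf H$ be a simply connected semisimple algebraic group over a number field $F$, and let $E$ be a finite-dimensional real representation of $\mathbf H(F_\infty)$. Suppose that $E$ is trivial or that $\mathbf H$ is anisotropic over $F$. Then restriction is an isomorphism $H^*_c(\mathbf H(F_\infty);E)\to H^*(\mathbf H(F);E)$.
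\end{theorem}

For trivial $E$ this is the theorem of Borel and Yang~\cite{BY94}, which rests on the work of Blasius, Franke, and Grunewald~\cite{BFG94}. For anisotropic $\mathbf H$ it follows from~\cite[Ch.~XIII, \S3]{BW00}: the restriction to an $S$-arithmetic subgroup is an isomorphism in a range of degrees that tends to infinity with $S$. These sources treat almost simple groups. The general case follows by restriction of scalars and the K\"unneth formula.

\begin{theorem}[{van Est's theorem and Wigner's lemma, see~\cite{BW00}}]\label{theorem_Wigner}
If $\CL^\circ$ is a connected semisimple Lie group with finite centre, and $E$ is a finite-dimensional representation with no non-zero invariant vectors, then $H^*_c(\CL^\circ;E)=0$.
\end{theorem}

Let $\Gamma$ be either $O(m,F)$ with $m\ge3$, or the group $G(F)$ in a non-Euclidean case. Let $\CL^\circ$ be the identity component of the corresponding orthogonal group over $F_\infty$, and put $\widehat\Gamma=\Gamma\cdot\CL^\circ$. This is a semisimple Lie group containing $\Gamma$, and $\det$ takes the values $\pm1$ on it.

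\begin{lem}\label{lem_cohom}
Let $H$ be a countable discrete group with a character to $\{\pm1\}$. Put $\CL=H\times\widehat\Gamma$, and let $\mathfrak l$ be its Lie algebra. Twist all coefficients by the product of this character and $\det$. Then:
\begin{enumerate}
\item restriction $H^*_c(\CL;\R)\to H^*(H\times\Gamma;\R)$ is an isomorphism;
\item $H^*_c(\CL;\mathfrak l^*)=0$;
\item $H_*\bigl(O(n,F);\bigwedge^q_\Q F^n\bigr)=0$ for $0<q<n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Spin$ be the corresponding spin group. The map $\Spin(F)\to\Gamma$ has finite kernel and normal image. Its cokernel is locally finite, as the spinor norm shows. The map $\Spin(F_\infty)\to\CL^\circ$ is a finite covering. Hence, by Theorem~\ref{theorem_BY},
$$
H^*(\Gamma;\R)=H^*(\Spin(F);\R)^\Gamma=H^*_c(\CL^\circ;\R)^\Gamma=H_c^*(\widehat\Gamma;\R).
$$
The Hochschild--Serre spectral sequences for the quotient $H$ now give~(1). Assertion~(2) follows from Theorem~\ref{theorem_Wigner} and the spectral sequence for the open normal subgroup $\CL^\circ$.

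For~(3), note that $\Spin(n)$ is anisotropic over $F$, because $F\subset\R$. After complexification, $F^n$ becomes a sum of copies of $\C^n$, one for each embedding $F\to\C$. Each copy is acted on by its own factor $SO(n,\C)$. The representation $\bigwedge^j\C^n$ has invariants only for $j=0$ and $j=n$. So $\bigwedge^q_\Q F^n\otimes\R$ has no $\CL^\circ$-invariants when $0<q<n$. Apply Theorems~\ref{theorem_BY} and~\ref{theorem_Wigner} to the dual representation.
\end{proof}

Let $\mathcal C^q(\CL)$ be the space of smooth functions on $\CL^q$, and let $\mathcal D^q(\CL)$ be the space of smooth $1$-forms on $\CL^q$. The spaces $\mathcal C^q(\CL)$ form the smooth cochain complex of $\CL$, twisted as in Lemma~\ref{lem_cohom}. A $1$-form on $\CL^q$ is a fibrewise linear function on $(T\CL)^q$. So the spaces $\mathcal D^q(\CL)$ form a subcomplex of the twisted cochain complex of the tangent group $T\CL$. The exterior derivative $\mathrm d\colon\mathcal C^*(\CL)\to\mathcal D^*(\CL)$ is a chain map, natural in $\CL$. The next lemma is a case of a theorem of Bott~\cite{Bot73}.

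\begin{lem}\label{lem_Bott}
For $\CL$ as in Lemma~\ref{lem_cohom}, the complex $\mathcal D^*(\CL)$ is acyclic.
\end{lem}

\begin{proof}
Pass to homogeneous cochains. An element of $\mathcal D^q(\CL)$ becomes a $1$-form on $\CL^{q+1}$ that is equivariant under the diagonal left action and vanishes on its orbits. In right-invariant frames, such a form is a tuple $(\phi_0,\ldots,\phi_q)$ of equivariant functions $\CL^{q+1}\to\mathfrak l^*$ with $\sum\phi_j=0$. So the cosimplicial space $\mathcal D^\bullet(\CL)$ is the tensor product of two cosimplicial spaces. The first consists of the homogeneous smooth cochains with values in $\mathfrak l^*$, and the second of the kernels of the sum maps $\R^{q+1}\to\R$. The first is acyclic by Lemma~\ref{lem_cohom}(2). The Eilenberg--Zilber theorem completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{propos_rigid}}
Choose a number field $F_0\subset k$ over which $Y$, $y_0$, $y_1$, and the finitely many matrices occurring in $z$ are defined. Choose $\alpha\in F_0$ that is positive in the given real embedding and negative in all other real embeddings. Put $F=F_0(\sqrt\alpha)\subset k$.

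Every real embedding of $F$ restricts to the given embedding of $F_0$. So at every real place of $F$ the points $y_0$ and $y_1$ lie in the same component of $Y(\R)$. At every complex place the curve is connected. Hence there is a smooth path $y_t$ from $y_0$ to $y_1$ in $Y(F_\infty)$.

Let $I$ run over all subsets of $\{0,\ldots,n-3\}$ in the non-Euclidean cases, and over the non-empty subsets in the Euclidean case. Let $B$ denote $C$ or $C^+$, respectively. Following~\eqref{eq_stab}, define the Lie groups
$$
\CL_I=H_I(F)\times\widehat{O(n-\max I,F)},\qquad \CL_\emptyset=\widehat{G(F)},
$$
where $H_I(F)$ is discrete. Since $n-\max I\ge3$, Lemmas~\ref{lem_cohom} and~\ref{lem_Bott} apply to all of them. The block-diagonal inclusions extend to smooth homomorphisms $\CL_I\to\CL_{I\setminus\{j\}}$.

Let $\mathcal C$ and $\mathcal D$ be the total complexes formed by the complexes $\mathcal C^*(\CL_I)$ and $\mathcal D^*(\CL_I)$. Filter them by $|I|$. By Lemma~\ref{lem_cohom}(1), restriction $\mathcal C\to\Hom(B(F),\R)$ is a quasi-isomorphism. By Lemma~\ref{lem_Bott}, $\mathcal D$ is acyclic. It therefore suffices to prove that $c(s_0z)=c(s_1z)$ for every cocycle $c\in\mathcal C$.

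Define homomorphisms $s_t\colon G_I(R_F)\to\CL_I$ as the identity on $H_I(F)$ and the evaluation at $y_t$ on the other factor. The values lie in $\CL_I$, because $g(y_t)$ is in the same connected component as $g(y_0)$. These homomorphisms commute with the inclusions and are smooth in $t$. Their velocities are homomorphisms $\dot s_t\colon G_I(R_F)\to T\CL_I$, which also commute with the inclusions. Hence $\dot s_tz$ is a cycle of the total complex formed by the groups $T\CL_I$.

The element $\mathrm dc\in\mathcal D$ is a cocycle, so it is the coboundary of some $\beta\in\mathcal D$. Then
$$
\frac{d}{dt}\,c(s_tz)=(\mathrm dc)(\dot s_tz)=\beta(\partial\,\dot s_tz)=0.
$$
Thus $c(s_0z)=c(s_1z)$. \qed

\section{Proof of the main theorem}\label{section_proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main2}]
Let $k$ be the field of real algebraic numbers. By Lemma~\ref{lem_curve}, we may assume that the two polyhedra are the values $P_0$ and $P_1$ of a polyhedron $P$ over a curve. Put $x=[P_1]-[P_0]\in\oP(\X^n)\otimes\Q$.

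By Corollary~\ref{cor_D} and Proposition~\ref{propos_lift}, the class $\zeta(P)-\zeta(P_0)$ is represented by an $n$-cycle $z\in C(R)$. Choose $F$ as in Proposition~\ref{propos_rigid}. By~\eqref{eq_difference}, $x$ is the image of the class of $s_1z-s_0z$ under the natural homomorphism
\begin{equation}\label{eq_final}
H_n(C(F))\to H_n(G;A(\R))=\oP(\X^n)\otimes\Q.
\end{equation}
If $\X^n$ is $\Lambda^n$ or $\bS^n$, then this class vanishes, and so $x=0$.

Suppose that $\X^n=\E^n$. The class of $s_1z-s_0z$ vanishes in the homology of $C^+(F)$. Hence it comes from the group $H_n(G(F);\Q)$, with coefficients twisted by $\det$. Let $\delta$ be the dilation $\diag(1,2,\ldots,2)$. It normalizes $G(F)$ and all the groups $G_I(F)$, and it commutes with~\eqref{eq_final}. On the right-hand side it acts by dilating polytopes.

The Hochschild--Serre spectral sequence of $G(F)=F^n\rtimes O(n,F)$ has
$$
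E^2_{p,q}=H_p\Bigl(O(n,F);\textstyle\bigwedge^q_\Q F^n\Bigr),
$$
with twisted coefficients, and $\delta$ acts on this term as multiplication by $2^q$. By Lemma~\ref{lem_cohom}(3), only $q=0$ and $q=n$ contribute in total degree $n$. Therefore
$$
(\delta-1)(\delta-2^n)\,x=0.
$$
By Hadwiger's decomposition, $\CP(\E^n)$ is a direct sum of eigenspaces of $\delta$ with eigenvalues among $2,4,\ldots,2^n$, and the volume is injective on the eigenspace of $2^n$, see~\cite[Ch.~4]{Dup01}. So $x$ belongs to that eigenspace. Its volume is zero by the Euclidean bellows theorem~\cite{Sab96,Gai11,Gai12}. Thus $x=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The semi-algebraic set $\Sigma$ has finitely many connected components, which gives~(1). For~(2), consider the polynomial map that sends a polyhedron of type $\xi$ to the numbers $\langle\ba_u,\ba_v\rangle$, or $|\ba_u-\ba_v|^2$, over all edges $uv$. Apply Hardt's triviality theorem~\cite[Sect.~9.3]{BCR98} to it. We see that the pairs of polyhedra lying in one component of one fibre form a semi-algebraic set defined over the real algebraic numbers. Algebraic points are dense in such a set.
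\end{proof}

\begin{remark}\label{remark_final}
The algebraicity of the positions was needed only to apply Theorem~\ref{theorem_BY}. For $k=\R$, Sections~\ref{section_curve} and~\ref{section_lattice} still show that $[P_1]-[P_0]$ is the difference of two evaluations of a class in $H_n(C(R))$. What is missing is the equality of these evaluations. For $\Lambda^3$ the class comes from the third homology of $G(R)$, and this equality is a question of the same kind as the open rigidity conjecture for the indecomposable $K_3$, see~\cite{Dup01}. We have not proved it. We also do not know whether $N=1$ suffices in $\Lambda^n$ for $n\ge4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale97} V.~Alexandrov, \textit{An example of a flexible polyhedron with nonconstant volume in the spherical space}, Beitr\"age Algebra Geom. \textbf{38} (1997), 11--18.

\bibitem{BFG94} D.~Blasius, J.~Franke, F.~Grunewald, \textit{Cohomology of $S$-arithmetic subgroups in the number field case}, Invent. Math. \textbf{116} (1994), 75--93.

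\bibitem{BCR98} J.~Bochnak, M.~Coste, M.-F.~Roy, \textit{Real algebraic geometry}, Springer, 1998.

\bibitem{BW00} A.~Borel, N.~Wallach, \textit{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BY94} A.~Borel, J.~Yang, \textit{The rank conjecture for number fields}, Math. Res. Lett. \textbf{1} (1994), 689--699.

\bibitem{Bot73} R.~Bott, \textit{On the Chern--Weil homomorphism and the continuous cohomology of Lie groups}, Adv. Math. \textbf{11} (1973), 289--303.

\bibitem{Bri97} R.~Bricard, \textit{M\'emoire sur la th\'eorie de l'octa\`edre articul\'e}, J. Math. Pures Appl. (5) \textbf{3} (1897), 113--148.

\bibitem{CZ} J.~A.~Campbell, I.~Zakharevich, \textit{Hilbert's third problem and a conjecture of Goncharov}, arXiv:1910.07112.

\bibitem{ChSi85} J.~Cheeger, J.~Simons, \textit{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

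\bibitem{Con77} R.~Connelly, \textit{A counterexample to the rigidity conjecture for polyhedra}, Publ. Math. IH\'ES \textbf{47} (1977), 333--338.

\bibitem{Con78} R.~Connelly, \textit{The rigidity of suspensions}, J. Differential Geom. \textbf{13} (1978), 399--408.

\bibitem{Con79} R.~Connelly, \textit{The rigidity of polyhedral surfaces}, Math. Mag. \textbf{52} (1979), 275--283.

\bibitem{CSW97} R.~Connelly, I.~Sabitov, A.~Walz, \textit{The bellows conjecture}, Beitr\"age Algebra Geom. \textbf{38} (1997), 1--10.

\bibitem{CuSh83} M.~Culler, P.~B.~Shalen, \textit{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{Dup01} J.~L.~Dupont, \textit{Scissors congruences, group homology and characteristic classes}, World Scientific, 2001.

\bibitem{DuSa82} J.~L.~Dupont, C.-H.~Sah, \textit{Scissors congruences, II}, J. Pure Appl. Algebra \textbf{25} (1982), 159--195.

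\bibitem{Gai11} A.~A.~Gaifullin, \textit{Sabitov polynomials for volumes of polyhedra in four dimensions}, Adv. Math. \textbf{252} (2014), 586--611.

\bibitem{Gai12} A.~A.~Gaifullin, \textit{Generalization of Sabitov's theorem to polyhedra of arbitrary dimensions}, Discrete Comput. Geom. \textbf{52} (2014), 195--220.

\bibitem{Gai13} A.~A.~Gaifullin, \textit{Flexible cross-polytopes in spaces of constant curvature}, Proc. Steklov Inst. Math. \textbf{286} (2014), 77--113.

\bibitem{Gai15a} A.~A.~Gaifullin, \textit{Embedded flexible spherical cross-polytopes with nonconstant volumes}, Proc. Steklov Inst. Math. \textbf{288} (2015), 56--80.

\bibitem{Gai15b} A.~A.~Gaifullin, \textit{The analytic continuation of volume and the Bellows conjecture in Lobachevsky spaces}, Sb. Math. \textbf{206} (2015), 1564--1609.

\bibitem{Gai17} A.~A.~Gaifullin, \textit{The bellows conjecture for small flexible polyhedra in non-Euclidean spaces}, Mosc. Math. J. \textbf{17} (2017), 269--290.

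\bibitem{GaIg18} A.~A.~Gaifullin, L.~S.~Ignashchenko, \textit{Dehn invariant and scissors congruence of flexible polyhedra}, Proc. Steklov Inst. Math. \textbf{302} (2018), 130--145; arXiv:1710.11247.

\bibitem{GGLS22} M.~Gallet, G.~Grasegger, J.~Legersk\'y, J.~Schicho, \textit{Zero-sum cycles in flexible polyhedra}, Bull. Lond. Math. Soc. \textbf{54} (2022), 112--125.

\bibitem{Gon99} A.~B.~Goncharov, \textit{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. \textbf{12} (1999), 569--618.

\bibitem{Jes72} B.~Jessen, \textit{Zur Algebra der Polytope}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 47--53.

\bibitem{Sab96} I.~Kh.~Sabitov, \textit{The volume of a polyhedron as a function of its metric}, Fundam. Prikl. Mat. \textbf{2} (1996), 1235--1246.

\bibitem{Sah79} C.-H.~Sah, \textit{Hilbert's third problem: scissors congruence}, Pitman, 1979.

\bibitem{Ser80} J.-P.~Serre, \textit{Trees}, Springer, 1980.

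\bibitem{Syd65} J.-P.~Sydler, \textit{Conditions n\'ecessaires et suffisantes pour l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions}, Comment. Math. Helv. \textbf{40} (1965), 43--80.

\end{thebibliography}

\end{document}
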